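# Jordan elements of the free associative algebra, and coordinatization in degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero we give a Friedrichs-type criterion for an associative polynomial to be a Jordan polynomial. We deduce a closed formula for the character of the free special Jordan algebra on any number of generators. We also prove that every Jordan algebra containing $H_2(F)$ as a unital subalgebra is a homomorphic image of an algebra of hermitian $2\times2$ matrices with associative entries. Such an algebra need not be special. This answers two questions of Laliena, López Solís and Shestakov.

## 1. Introduction

Throughout, $F$ is a field of characteristic $0$. We write $a\circ b=\frac12(ab+ba)$ and $(a,b,c)=(a\circ b)\circ c-a\circ(b\circ c)$.

An *$H_2$-algebra* is a Jordan algebra containing the symmetric matrices $H_2(F)$ as a unital subalgebra. Laliena, López Solís and Shestakov [LLS] coordinatized these algebras by Jordan algebras with a partially defined commutator, and asked whether they are all special. The difficulty is to understand what is lost when some commutators are unavailable. When none are available, this is the classical problem of recognizing Jordan elements. We solve both problems.

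### Jordan elements

Let $X$ be a finite set with span $V$, let $A=F\langle X\rangle$, and let $J\subset A$ be the Jordan subalgebra generated by $X$. The *Jordan elements* are those of $SJ=F+J$, the free special Jordan algebra. They lie in the space $H$ of elements fixed by reversal of words.

The best previous results are the following.

- Cohn [C] proved that $H$ is generated by $SJ$ and the tetrads $x_1x_2x_3x_4+x_4x_3x_2x_1$. Thus $SJ=H$ for $|X|\le3$.
- Robbins [R] found a criterion for membership in the span of the left-normed products, a proper subspace of $SJ$.
- Kashuba and Mathieu [KM] described $H/SJ$ in degrees at most $7$. Their conjectural character formula for the free Jordan algebra was disproved in [DH].
- Mashurov and Sartayev [MS] obtained, in each degree, a projector onto $SJ$ from the characteristic polynomial of the Gram operator of a spanning set. They computed the character through degree $12$. As they note, their method is a procedure and gives no closed formula.

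Let $U$ be the free associative superalgebra on even letters $a_x$ and odd letters $\eta_x$, for $x\in X$. Give a product of iterated supercommutators of these letters the *weight*
$$\#\{\text{letters }\eta\}-2\,\#\{\text{brackets}\}.$$
Let $U_{\le k}$ be the span of the products of weight at most $k$. Define a homomorphism $\sigma:A\to U$ by $\sigma(x)=a_x+\eta_x$.

**Theorem A.** *An element $f\in A$ is a Jordan element if and only if $f\in H$ and $\sigma(f)\in U_{\le1}$. For every $k\ge3$, the span $A_k$ of the products of $k$ Jordan elements equals $\sigma^{-1}(U_{\le k})$.*

The condition can be read off from the expansion of $\sigma(f)$ in a Poincaré–Birkhoff–Witt (PBW) basis.

Let $p_n$ be the power sums, and put $M_n(t)=\frac1n\sum_{e\mid n}\mu(n/e)t^e$.

**Theorem B.** *The $GL(V)$-character of $SJ$ is*
$$\frac12\left(\frac1{1-p_1}+\frac{1+p_1}{1-p_2}\right)-\sum_{j\ge1}\,[q^{-4j}]\prod_{n\ge1}\left(1+\frac{q^np_n}{1+q^n+q^{2n}}\right)^{-M_n(q^{-2})},$$
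*where each homogeneous component is expanded at $q=0$. In particular, for $n\ge2$ the multilinear Jordan elements in $n$ variables form a space of dimension*
$$\frac{n!}2-\sum_{j\ge1}\,[q^{n-4j}]\,\frac{(1+q^2)(1+2q^2)\cdots(1+(n-1)q^2)}{(1-q+q^2)^n}.$$
*This dimension is asymptotic to $n!/2$.*

For $n=4,\dots,10$ the formula gives
$$11,\ 55,\ 330,\ 2345,\ 19047,\ 174015,\ 1761695.$$
The first four values agree with those for the free Jordan algebra [DH]. The fifth is smaller by $42$, the dimension of the irreducible module of shape $(3,3,2)$, which is the multidegree of Glennie's identity.

### Coordinatization

By Jacobson's theorem [J], a Jordan algebra containing $H_n(F)$ unitally has associative coordinates if $n\ge4$ and alternative coordinates if $n=3$. For $n=2$ there are classifications under simplicity or graded-simplicity hypotheses [O, MN, NT], and there is the general nonassociative description in [LLS].

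**Theorem C.**

1. *Every $H_2$-algebra is a homomorphic image of a Jordan algebra $\tilde J$ with $H_2(F)\subset\tilde J\subset H_2(D,*)$, where $(D,*)$ is an associative algebra with involution.*
2. *Every Jordan algebra whose unit is a sum of two connected orthogonal idempotents satisfies all identities of special Jordan algebras.*
3. *There is a $30$-dimensional $H_2$-algebra that is not special.*

Section 2 contains a lemma used in both parts. Sections 3–5 prove Theorems A and B, and Section 6 proves Theorem C. The map $\sigma$ comes from the Kantor double and its quantization [K, S, MSZ]. The algebra $B$ below extends the space of universal inner derivations used in [KM].

## 2. Modules over an exterior algebra

Let $\Lambda=\Lambda(V)$. Graded $\Lambda$-modules are bimodules by the sign rule. Call a nonnegatively graded module $N$ *linear* if $\operatorname{Tor}_i(F,N)$ is concentrated in degree $i$ for all $i$. These groups are computed by the Koszul complex $S^\bullet V\otimes N$. A *truncation* of $N$ is a submodule $N_{\ge j}$, with $j\ge 0$, regraded to start in degree $0$.

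Let $K_m\subset S^mV\otimes\Lambda$ be the module of exact polynomial differential forms, with $1$-forms placed in degree $0$. By the Poincaré lemma it is linear. It is generated by $S^{m+1}V$, with defining relations $x^{m+1}\otimes x=0$ for $x\in V$.

**Lemma 1.** *Let $N$ be linear.*

(a) *If $K$ is a truncation of $\Lambda$ or $K_1$, then $\operatorname{Tor}_i(K,N)$ is concentrated in degree $i$ for $i\ge1$, and $K\otimes_\Lambda N$ is linear.*

(b) *A quotient of $N$ by a submodule concentrated in degree $0$ is linear.*

(c) *For $j\ge1$, the sequence $0\to(K_1\otimes_\Lambda N)_j\to V\otimes N_{j+1}\to N_{j+2}\to0$ is exact.*

*Proof.* (a) The first claim is clear for $\Lambda$. It holds for $K_1$, which is the second syzygy of $F$, shifted by $2$. It passes from $K$ to $K_{\ge j}$, because $\operatorname{Tor}_{i+1}(K/K_{\ge j},N)$ lies in degrees at most $i+j$. Taking $N=F$ shows that $K$ is linear.

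Tensor the minimal resolution of $N$ with $K$. Let $I_i$ be the image of the $i$-th differential, and let $t_j$ denote the top degree of $\operatorname{Tor}_j(F,-)$. For $i\ge1$ the $i$-th homology is concentrated in degree $i$. Hence
$$t_j(I_i)\le\max\{i+j,\ t_{j-1}(I_{i+1})\}.$$
Induction on $j$ gives $t_j(I_i)\le i+j$, and so $t_j(K\otimes_\Lambda N)\le j$.

Part (b) follows from the long exact sequence. Part (c) is exactness of the Koszul complex at its last three terms in total degree $j+2$. ∎

## 3. A Poisson structure on products of Jordan elements

In Sections 3 and 4, juxtaposition of elements of $J$ denotes their Jordan product.

### 3.1. Symbols

By PBW, $P=\operatorname{gr}U$ is the free Poisson superalgebra on the $a_x,\eta_x$, graded by weight. We take its bracket to be induced by half the supercommutator.

For $f\in J$, the even part of $\sigma(f)$ lies in $U_{\le0}$ and the odd part lies in $U_{\le1}$. This follows by induction, since the anticommutator of two odd elements is their supercommutator. The symbols $a_f\in P_0$ and $\eta_f\in P_1$ of these parts satisfy
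$$a_{fg}=a_fa_g+\{\eta_f,\eta_g\},\qquad \eta_{fg}=a_f\eta_g+a_g\eta_f. \tag{1}$$

Let $L$ be the exterior algebra on a copy $dJ$ of $J$, with $df$ of weight $1$. Put
$$B=L/(df\,d(f^2):f\in J).$$
The filtration $A_k$, with $A_0=F$, gives homomorphisms
$$B\twoheadrightarrow\operatorname{gr}A\longrightarrow P,\qquad df\mapsto\eta_f. \tag{2}$$
We will show that the composite is injective in weights at least $4$.

Linearizing the defining relation of $B$ gives
$$d(fg)\,dh=df\,d(gh)+dg\,d(fh). \tag{3}$$
Define an element of $B_2$ by
$$c_{f,g}(h,l)=d((fg)h)\,dl-\tfrac12\big(d(fg)\,d(hl)+d(fh)\,d(gl)+d(gh)\,d(fl)\big).$$
The subtracted term is symmetric in $f,g,h$. Therefore
$$d(f,g,h)\,dl=c_{f,g}(h,l)-c_{g,h}(f,l). \tag{4}$$

**Lemma 2.** *The element $c_{f,g}(h_1,h_2)\,dh_3\cdots dh_n\in B_n$ is alternating in $h_1,\dots,h_n$.*

*Proof.* By symmetry in $f,g$ we may take $g=f$. By (3),
$$c_{f,f}(h,l)=\tfrac12d(f^2h)\,dl+\tfrac12dh\,d(f^2l)-d(fh)\,d(fl), \tag{5}$$
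which is skew in $h,l$. Relation (3) also gives $d(gh)\,dh=\frac12dg\,d(h^2)$. Hence
$$c_{f,f}(h,l)\,dh=\tfrac14d(h^2)\big(d(f^2)\,dl-2\,df\,d(fl)\big)=0.\qquad∎$$

Let $Q$ be the Poisson superalgebra generated by the odd space $dJ$, subject to
$$
\begin{aligned}
df\,d(f^2)&=0,\\
d(f,g,h)&=\{df,dg\}\,dh-\{dg,dh\}\,df,\\
\{df,dg\}\,dh\,dl&=c_{f,g}(h,l).
\end{aligned}\tag{6}
$$
It is graded by weight, with the bracket of weight $-2$. Substituting (1), and using (5) for the last relation, shows that the $\eta_f$ satisfy (6). Thus the composite (2) also factors as $B\to Q\to P$.

### 3.2. Comparison of $B$ and $Q$

**Proposition 3.** *The map $B_k\to Q_k$ is bijective for $k\ge4$.*

*Proof.* Let $\bar L$ be the image of $L$ in $Q$. By (6), $\{df,\bar L^n\}\subset\bar L^{n-1}$ for $n\ge3$. A Lie monomial $\ell$ with $r\ge2$ letters satisfies $\ell\bar L^n\subset\bar L^{n-r+2}$ for $n\ge r$. For $r=2$ this is (6), and the induction step uses
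$$\{df,\ell\}\omega=\{df,\ell\omega\}\pm\ell\{df,\omega\}.$$
Absorbing the Lie factors of a monomial one at a time proves surjectivity.

For injectivity we construct a $Q$-module containing $B_{\ge4}$.

**Step 1: operators.** Let $C$ be the quotient of $L^{\ge2}$ in which $\omega\in L^n$ is zero exactly when $\omega L^{\max(4-n,0)}$ vanishes in $B$. Thus $C_n=B_n$ for $n\ge4$.

Lemma 2 defines an $L$-linear map $c_{f,g}:L^{\ge2}\to B$. In weight at least $4$ it kills the defining relations of $B$, since we can apply it to two factors outside $dh\,d(h^2)$. By $L$-linearity it therefore induces an endomorphism of $C$.

For $\omega=dg_1\cdots dg_n$, put $\omega_i=(-1)^{i-1}dg_1\cdots\widehat{dg_i}\cdots dg_n$. For $n\ge3$ define
$$\delta_f(\omega)=\sum_ic_{f,g_i}(\omega_i)\in C_{n-1}.$$
Then
$$\delta_f(\omega\,dg)=\delta_f(\omega)\,dg+(-1)^nc_{f,g}(\omega). \tag{7}$$
For $n\ge4$, relation (4) and the Jordan identity give
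$$\delta_f(dg\,d(g^2)\,\omega')=d(g,f,g^2)\,\omega'=0.$$
If $\omega\in L^3$ vanishes in $C$, then (7) gives $\delta_f(\omega)\,dg\,dh=0$ for all $g,h$, so $\delta_f(\omega)=0$. Hence $\delta_f$ is well defined on $C_{\ge3}$.

**Step 2: the module.** For $n\in\mathbb Z$, let $W_n$ be the space of right $L$-linear maps $L^{\ge2-n}\to C$ that raise weight by $n$. We write such a map as $\omega\mapsto w\omega$. Then $W=\bigoplus W_n$ is an $L$-module with $W_{\ge2}=C$. The projection $L^{\ge2}\to C$ is an element $\mathbf 1\in W_0$. By the definition of $C$,
$$w\in W_n,\quad n\le4,\quad wL^{4-n}=0\quad\Longrightarrow\quad w=0. \tag{8}$$

Extend $c_{f,g}$ to $W$ by composition. Extend $\delta_f$ by
$$(\delta_fw)\omega=\delta_f(w\omega)-(-1)^n\sum_ic_{f,g_i}(w\omega_i),\qquad w\in W_n,\ \omega\in L^{\ge3-n}.$$
By (7), $\delta_fw$ is right $L$-linear, and the definition shows that (7) holds on all of $W$. For the left action of $L$ given by the sign rule, this says that $[\delta_f,dg]=c_{f,g}$. Here and below, commutators of operators are supercommutators.

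Let $r$ be an operator of weight $n\le2$ that supercommutes with $L$. We claim that
$$r(\mathbf 1)L^{4-n}=0\quad\Longrightarrow\quad r=0. \tag{9}$$
Indeed, (8) gives $r(\mathbf 1)=0$, so $r$ kills $C$. For $w\in W_m$ with $m<2$ we then have $r(w)L^{2-m}=0$, and (8) applies again.

It follows that for $n\le0$ and $\omega\in L^{2-n}$, the operator $r\omega$ is multiplication by an element of $L^2$. If $r,r'$ are two such operators, of weights $n,n'\le0$, then $[r,r']L^{2-n}L^{2-n'}=0$. So $[r,r']=0$ by (9).

Let $R$ be the algebra generated by $L$ and all operators of weight at most $0$ that supercommute with $L$. It is supercommutative. It is stable under $\partial_f=[\delta_f,-]$, because
$$[[\delta_f,r],dg]=\pm[c_{f,g},r]=0.$$
By (4) and (9), the relations (6) hold in $R$ with $c_{f,g}=\partial_f(dg)$ in place of $\{df,dg\}$.

**Step 3: the Jacobi identity on generators.** The derivation $\xi=df\,\partial_h-dh\,\partial_f$ of $R$ sends $dg$ to $d(Dg)$, where $D=(h,-,f)$ is a derivation of $J$. Apply $\xi$ to the last relation of (6) and use (9). This gives
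$$\xi(c_{g,g})=2c_{Dg,g}=2\partial_g\xi(dg).$$
Put $j(h)=\partial_hc_{g,g}+2\partial_gc_{g,h}$. Expanding the last equation gives $df\,j(h)=dh\,j(f)$. Thus $dl\,df\,j(h)$ is skew in $l,f$ and symmetric in $f,h$, so it vanishes. By (9), $j(h)=0$.

**Step 4: higher brackets.** Call a pair $(r,\xi)$ *Hamiltonian* if $r\in R_n$, $\xi$ is a derivation of $R$ of weight $n-2$, and
$$\xi(dg)=-(-1)^n\partial_gr\qquad\text{for all }g.$$
The pairs $(dh,\partial_h)$ are Hamiltonian. So is the product $(rr',\,r\xi'+(-1)^{nn'}r'\xi)$ of two Hamiltonian pairs.

Put $\Gamma(r,\xi)=\xi(c_{g,g})+2\partial_g^2r$. This expression obeys the Leibniz rule on products of pairs, and it vanishes on $(dh,\partial_h)$ by Step 3.

We claim that it vanishes on every Hamiltonian pair with $n\le0$. Take $\omega\in L^{2-n}$ and write $r\omega=\omega'$ with $\omega'\in L^2$. Products of the pairs $(dh,\partial_h)$ give pairs for $\omega$ and $\omega'$ on which $\Gamma=0$. Multiply $(r,\xi)$ by the first and subtract the second. The result is a Hamiltonian pair $(0,\zeta)$ with
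$$\zeta(c_{g,g})=\Gamma(r,\xi)\,\omega.$$
Since $\zeta$ kills $dJ$, the last relation of (6) gives $\zeta(c_{g,g})L^2=0$. Now (9) proves the claim.

Linearizing $\Gamma=0$ gives $\xi(c_{f,g})=-(\partial_f\partial_g+\partial_g\partial_f)r$. This says exactly that $(\partial_fr,[\partial_f,\xi])$ is again Hamiltonian.

Let $\mathfrak l$ be the free Lie superalgebra on $dJ$. It acts on $R$ by derivations $\partial_\ell$. Let $\theta:\mathfrak l\to R$ be the $1$-cocycle with $\theta(dg)=dg$. For
$$\ell=[dg_1,[\dots,dg_m]],\qquad r=\partial_{g_1}\cdots\partial_{g_{m-1}}(dg_m),$$
we have shown that $(r,\partial_\ell)$ is Hamiltonian. So $\theta([dg,\ell])=\partial_g\theta(\ell)+\partial_gr$, and by induction $\theta(\ell)=mr$. Hence $\ell\mapsto r$ is a well-defined linear map.

Extend this map multiplicatively to the free Poisson superalgebra $\operatorname{Sym}(\mathfrak l)$. The extension intertwines $\{dg,-\}$ with $\partial_g$, so its kernel is a Poisson ideal. The kernel contains the relations (6). Thus $Q$ acts on $W$.

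For $k\ge4$, the composite $B_k\to Q_k\to W_k=B_k$, obtained by acting on $\mathbf 1$, is the identity. ∎

## 4. Proof of Theorem A

**Proposition 4.** *The map $Q_k\to P_k$ is injective for $k\ge2$.*

*Proof.* In a product of Lie monomials, call a letter *inner* if its Lie factor has length at least $2$, and *outer* otherwise. The product has *type* $(b,r)$ if it has $b$ brackets and $r$ inner letters. Always $r\le2b$.

In the free Poisson superalgebra on a superspace $E$, the part of type $(b,r)$ is
$$(\Pi_{b,r}\otimes E^{\otimes r})_{S_r}\otimes\operatorname{Sym}(E),$$
for an $S_r$-module $\Pi_{b,r}$ independent of $E$.

Filter $Q$ and $P$ decreasingly by type, in lexicographic order. These filtrations are finite in each degree in $X$, and the map $Q\to P$ respects them. By the Leibniz rule, a monomial is a derivation in each inner letter, modulo higher types. A monomial of type $(b,r)$ in $Q_k$ has $\nu=k+2b-r\ge2$ outer letters.

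**Step 1: reduction to commutative polynomials.** Let $\mathfrak n$ be the kernel of $J\to\bar J=S^{\ge1}V$. It is spanned by the elements $(f,g,h)$ and $e(f,g,h)$. We claim that for $u\in\mathfrak n$ and $l\in J$, we have $du\,dl\equiv0$ modulo monomials containing a bracket.

For associators this follows from (6). Now consider $T=d(e(f,g,h))\,dl$ modulo brackets. It is skew in $f,h$. It is skew in $g,e$, because $(f,-,h)$ is a derivation. Its cyclic sum over $f,g,h$ is zero. These are the symmetries of a curvature tensor, so $T$ is invariant under exchanging the pairs $(f,h)$ and $(g,e)$.

By (3), $T$ is also skew in $e,l$. It is therefore alternating in all five variables, and the cyclic identity gives $3T\equiv0$. This proves the claim.

Hence a monomial with an outer letter in $d\mathfrak n$ vanishes in $\operatorname{gr}Q_k$. The same holds for an inner letter. To see this, substitute $du\,dl$ into that position and apply the Leibniz rule. One of the two resulting terms is the given monomial, and the other has $du$ as an outer letter.

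Put $\mathcal Z=\Lambda(d\bar J)/(df\,d(f^2))$. Let $\Omega$ be its module of Kähler differentials. It is generated by symbols $[f]$, for $f\in\bar J$, subject to
$$[fg]\,dh+[gh]\,df+[hf]\,dg=[h]\,d(fg)+[f]\,d(gh)+[g]\,d(hf). \tag{10}$$
Let $\Omega^{\otimes r}_\nu$ be the part of its tensor power over $\mathcal Z$ with coefficients in $\mathcal Z_\nu$. We have obtained a surjection
$$(\Pi_{b,r}\otimes\Omega^{\otimes r}_\nu)_{S_r}\twoheadrightarrow\operatorname{gr}^{b,r}Q_k. \tag{11}$$

Let $V_a$ and $V_\eta$ be the spans of the $a_x$ and the $\eta_x$. Let $\mathcal D=S(V_a)\otimes\Lambda(V_\eta)$ be the de Rham algebra. By (1), the bracket-free part of $\eta_f$ is the de Rham differential of the image of $f$ in $\bar J$. So the composite of (11) with the map to $\operatorname{gr}^{b,r}P$ is induced by the map on Kähler differentials
$$\phi:\Omega^{\otimes r}_\nu\longrightarrow(V_a\oplus V_\eta)^{\otimes r}\otimes\mathcal D.$$
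Taking $S_r$-coinvariants is exact. It therefore suffices to prove that $\phi$ is injective.

**Step 2: the algebra $\mathcal Z$.** Iterating (3) gives, in $\mathcal Z$,
$$d(x_1\cdots x_s)\,dg=\sum_i dx_i\,d\Big(g\prod_{j\ne i}x_j\Big).$$
So $\mathcal Z_{\ge1}$ is generated by $d\bar J$ over $\Lambda=\Lambda(dV)$. Taking $x_i=g=x$ gives $(s+1)\,d(x^s)\,dx=0$. By the presentation of $K_m$, the map $\mathcal Z\to\mathcal D$ identifies $\mathcal Z_{\ge1}$ with $\bigoplus_mK_m$.

**Step 3: the symbols $[f]$.** Let $x_0,\dots,x_s\in V$ with $s\ge3$, and put $t_i=[\prod_{j\ne i}x_j]\,dx_i$. By (10), $t_i+t_j\equiv0$ for $i\ne j$, modulo symbols $[f]$ with $\deg f<s$. Using three indices gives $t_i\equiv0$.

Since $\nu\ge2$, we have $\mathcal Z_\nu=dV\cdot\mathcal Z_{\nu-1}$. So $\Omega^{\otimes r}_\nu$ is spanned by tensors in which every $[f]$ is linear or quadratic.

Filter this space increasingly by the number $s$ of quadratic symbols. By (10), $[x^2]\,dx\equiv0$ modulo linear symbols. Hence the $s$-th graded piece is a quotient of a sum of $\binom rs$ copies of
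$$V^{\otimes(r-s)}\otimes\bigoplus_m(K_1^{\otimes s}\otimes_\Lambda K_m)_{\nu-1}, \tag{12}$$
where the tensor power of $K_1$ is taken over $\Lambda$.

Filter the target of $\phi$ by the number of tensor factors $V_a$. We have
$$\phi[x]=\eta_x\otimes1,\qquad \phi[x^2]\equiv2a_x\otimes\eta_x\pmod{V_\eta\otimes\mathcal D}.$$
So on (12), the graded map is induced by the inclusion $K_1\subset V\otimes\Lambda$ in each factor. Since $\nu-1\ge1$, it is injective by repeated use of Lemma 1(a) and (c). ∎

The proof also shows that (11) is bijective, and that the sums of the spaces (12) are exactly the graded pieces of $\Omega^{\otimes r}_\nu$.

*Proof of Theorem A.* By (2) and Propositions 3 and 4,
$$A_k/A_{k-1}\cong Q_k\hookrightarrow P_k\qquad(k\ge4). \tag{13}$$
This gives $A_k=\sigma^{-1}(U_{\le k})$ for $k\ge3$. Reversal acts on $A_k/A_{k-1}$ by $(-1)^{k(k-1)/2}$, so $H\cap A_3=A_1=SJ$. Finally, $\sigma(SJ)\subset U_{\le1}$ by §3.1. ∎

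## 5. Proof of Theorem B

For a weight-graded $GL(V)$-module $E$, put $\chi(E)=\sum_k(-q)^{-k}\operatorname{ch}E_k$. We use plethysm with $p_n[q]=q^n$, which incorporates the sign rule.

Let $\gamma$ be an odd $GL(V)$-invariant symbol of weight $-1$. Consider the $S_s$-equivariant complex
$$(V_a\to F\gamma)^{\otimes s}\otimes\mathcal Z_{\ge1},\qquad a_x\mapsto\gamma\eta_x.$$
Iterating Lemma 1(c) shows that, in the relevant weight, this complex resolves the second factor of (12). Taking Euler characteristics, $\chi(\operatorname{gr}^{b,r}Q)$ agrees in weights at least $2$ with
$$q^{2b}\,\Pi_{b,r}[u]\;\chi(\mathcal Z_{\ge1}),\qquad u=(1-q^{-1})p_1+q.$$

Since $r\le2b$, the factor $q^{2b}\Pi_{b,r}[u]$ has no negative powers of $q$. By the Poincaré lemma, $\chi(\mathcal Z_{\ge1})$ has the same negative powers as $\chi(\mathcal D)/(1-q)=\operatorname{Sym}[u]$. Summing over $b$ and $r$, we find that $\chi(Q)$ agrees in weights at least $2$ with
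$$\Xi=\operatorname{Sym}\big[q^{-2}\operatorname{Lie}[q^2u]\big]=\prod_{n\ge1}\big(1-q^{2n}p_n[u]\big)^{-M_n(q^{-2})}.$$
Here we used $\operatorname{Sym}=\exp\sum_e p_e/e$ and Witt's formula $\operatorname{Lie}=-\sum_e\frac{\mu(e)}e\log(1-p_e)$.

Now
$$1-q^{2n}p_n[u]=(1-q^{3n})\Big(1+\frac{q^np_n}{1+q^n+q^{2n}}\Big).$$
For $V=0$ we have $\Xi=\operatorname{Sym}[q]=1/(1-q)$. Hence $(1-q)\Xi$ is the product in Theorem B. By (13) and the action of reversal,
$$\operatorname{ch}(H/SJ)=\sum_{j\ge1}(\operatorname{ch}Q_{4j}+\operatorname{ch}Q_{4j+1})=\sum_{j\ge1}[q^{-4j}]\,(1-q)\Xi.$$
Counting words and palindromes shows that the first term in Theorem B is $\operatorname{ch}H$. This proves the character formula. For the dimension formula, take $n!$ times the coefficient of $p_1^n$ and replace $q$ by $-q$.

Finally, the coefficients of $(1-q+q^2)^{-n}$ up to $q^n$ have absolute value at most $8^n$. For $i\le n/2$, the coefficient of $q^{2i}$ in the numerator is at most $(n^2/2)^i/i!\le(en)^{n/2}$. So the subtracted sum is $o(n!)$. ∎

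## 6. Proof of Theorem C

This section uses only Lemma 1 from the preceding sections, and has its own notation.

### 6.1. Systems

A *system* is a unital $\mathbb Z_2$-graded Jordan algebra $S=Z\oplus N$ with a skew bracket $\langle s,t\rangle$, defined when $s$ or $t$ lies in $Z$. We require $\langle Z,Z\rangle\subset N$ and $\langle Z,N\rangle\subset Z$. Each of the following identities must hold whenever its terms are defined:

- **(S1)** $(r,s,t)=\langle s,\langle r,t\rangle\rangle$.
- **(S2)** $\langle r\circ s,t\rangle=r\circ\langle s,t\rangle+s\circ\langle r,t\rangle$.
- **(S3)** $\langle r\circ s,t\rangle=\langle r,s\circ t\rangle+\langle s,r\circ t\rangle$.

Writing $\mathsf M_s$ for Jordan multiplication by $s$, we also require:

- **(S4)** For $n,n'\in N$, the Jordan derivation $[\mathsf M_n,\mathsf M_{n'}]$ is a derivation of the bracket.

We call elements of $Z$ symmetric and elements of $N$ skew. An associative algebra with involution is a system, with $\langle s,t\rangle=\frac12(st-ts)$.

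Let $\kappa=e_{12}-e_{21}$. We use the following result of [LLS, §2], whose bracket is half of ours. *If $\sqrt{-1}\in F$, every $H_2$-algebra has the form*
$$H_2(F)\otimes Z\ \oplus\ \kappa\otimes N,\qquad(\alpha\otimes s)\circ(\beta\otimes t)=(\alpha\circ\beta)\otimes(s\circ t)+\tfrac12[\alpha,\beta]\otimes\langle s,t\rangle, \tag{14}$$
*where $Z\oplus N$ satisfies* (S1)–(S3).

Axiom (S4) holds as well. Indeed, the inner derivation $[\mathsf M_{\kappa\otimes n},\mathsf M_{\kappa\otimes n'}]$ kills $H_2(F)$, and therefore acts as $-\mathrm{id}\otimes[\mathsf M_n,\mathsf M_{n'}]$.

**Theorem 5.** *The free system $\mathcal S$ on spaces $X$ of symmetric and $Y$ of skew generators embeds in the free associative algebra $D=T(X\oplus Y)$.*

We first record some identities. In any system, put $zs=z\circ s+\langle z,s\rangle$ and $sz=z\circ s-\langle z,s\rangle$ for $z\in Z$. Expanding with (S1) and (S2) gives, for $z,z'\in Z$ and $n\in N$,
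$$(zs)z'=z(sz'),\qquad(zs)\circ n=z(s\circ n)-\langle z,n\rangle s. \tag{15}$$
So $S$ is a $T(Z)$-bimodule, and $c1=1c$ for $c\in T(Z)$. Moreover,
$$(c1)\circ s=\tfrac12(cs+sc),\qquad\langle z,c1\rangle=\tfrac12(zc-cz). \tag{16}$$
For $s\in N$, the first formula follows from (15) by induction on the length of $c$. The other cases follow from the bimodule property. Thus $T(Z)1$ is an associative algebra whose product induces the given operations.

### 6.2. A degenerate case

Let $E$ be a vector space. By PBW, $T(E)=\bigoplus_bT^b$, where $T^b$ is spanned by the symmetrized products of Lie monomials with $b$ brackets in total.

**Lemma 6.** *Let $S$ be a system generated by subspaces $E\subset Z$ and $Y\subset N$, with $Y\circ Y=\langle E,Y\rangle=0$. Let $\mathcal W$ be the kernel of $\circ:E\otimes Y\to S$. There is a surjection*
$$\Phi:\bigoplus_{k\le2b+1}T^b\otimes\Lambda^kY\longrightarrow S$$
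*that kills the intersection of its domain with the ideal $(\mathcal W)\subset T(E)\otimes\Lambda Y$. Its composite with any homomorphism from $S$ to an associative system is given by multiplication.*

*Proof.* Let $Z'=\{z\in Z:\langle z,Y\rangle=0\}$ and $R'=T(Z')1$. For $a\in R'$ and $y\in Y$, write $ay=a\circ y$. By (15) and its mirror image, $\mathsf M_y$ commutes with both actions of $T(Z')$. Hence $R'Y$ is an $R'$-bimodule, and
$$a\circ(by)=(a\circ b)y,\qquad(ay)\circ y'=0.$$

For $z\in Z'$ and skew $a\in R'$, we get $\langle y,\langle z,a\rangle\rangle=(z,y,a)=0$. Also $Z'$ is closed under $\circ$. Induction on word length now shows that the symmetric part of $R'$ is $Z'$. The same induction shows that its skew part is spanned by the elements
$$\mathsf M_{z_1}\cdots\mathsf M_{z_r}\langle z,z'\rangle,\qquad z_i,z,z'\in Z'. \tag{17}$$

**Marked brackets.** For $a,b\in R'$ define
$$\{a,b\}_{yy'}=(ay)\circ(by')=[\mathsf M_{ay},\mathsf M_{y'}]\,b.$$
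We call $yy'$ the *mark* of this bracket. In an associative system the bracket equals $\langle a,b\rangle yy'$.

The Jordan derivation $[\mathsf M_{ay},\mathsf M_{y'}]$ kills $Y$. If $a$ is symmetric, it restricts to a derivation of the associative algebra $R'$ by (S4). If $a$ is skew, (S1) shows that it equals $\langle\tau(a),-\rangle$, where $\tau(a)=\langle ay,y'\rangle$, and that $\tau(a)\in Z'$. Since $\{a,b\}_{yy'}=\{b,a\}_{y'y}$, each marked bracket is a biderivation of $R'$.

For $a,b\in Z'$, formulas (15) and (S3) give
$$\{a,b\}_{yy'}=-\langle\langle a,b\rangle y',y\rangle=\tau\langle a,b\rangle. \tag{18}$$
As $Z'$ generates $R'$, marked brackets are skew in $a,b$ and in $y,y'$.

Let $R\subset R'$ be the unital algebra generated by $E$ and its iterated marked brackets. Its skew part is spanned by the elements (17) with entries in $R$. By (S2), $\tau(z\circ a)=z\circ\tau(a)$ for $z\in Z'$. So by (18), $\tau$ maps the skew part of $R$ into $R$. For skew $a$, (16) and (S2) give
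$$\langle ay,b\rangle=\langle a,b\rangle y,\qquad\langle ay,by'\rangle=b\circ\tau(a).$$
Thus $R+RY$ is a subsystem, and so it equals $S$.

**Moving marks.** Regard the bracket $\frac12(ab-ba)$ of $R$ as having the empty mark. We need three rules.

(i) *We have $\{a,b\}_{yy'}\,y=0$.* Indeed, this element equals
$$[\mathsf M_{ay},\mathsf M_{y'}](by)=-y'\circ\{a,b\}_{yy}=0.$$

(ii) *If $\sum a_iy_i=0$, then for all $r,c,d\in R$,*
$$\sum\{a_i,c\}_{y_iy'}=\sum a_ir\{c,d\}_{y_iy'}=\sum\{c,d\}_{y_iy'}ra_i=0.$$
The first sum vanishes by definition. For the second, use $ar\{c,d\}=\{arc,d\}-\{ar,d\}c$ and the fact that $RY$ is a bimodule. The third is its mirror image.

(iii) *In $\{\{a,b\},c\}$ and in $\{a,b\}r\{c,d\}$, the two marks may be interchanged.*

If both marks are nonempty, (i) and (ii) show that these expressions are alternating in all four elements of $Y$. Suppose one mark is empty. The identity
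$$\{a,b\}r\langle c,d\rangle=\langle a,b\rangle r\{c,d\}$$
holds for every biderivation, as in [FL]: expand $\{ac,bd\}$ in two ways, then replace $c$ by $rc$. Next,
$$\{\langle a,b\rangle,c\}-\langle\{a,b\},c\rangle=\sum_{\rm cyc}\langle a,\{b,c\}\rangle.$$
The left side is a derivation in $c$, so by cyclic symmetry it is a derivation in each variable. It vanishes for $a,b\in Z'$ by (18). Hence it vanishes identically.

Each marked $\{a,-\}$ is a derivation of all the brackets. Together with (iii), this gives the Jacobi identity with arbitrary marks.

**The map $\Phi$.** Take a product of Lie monomials in $E$ with at least $\lfloor k/2\rfloor$ brackets, and take $y_1,\dots,y_k\in Y$. Put the marks $y_1y_2,\ y_3y_4,\dots$ on distinct brackets. If $k$ is odd, multiply the result by $y_k$.

By (i)–(iii), the result is independent of the placement of the marks, and is alternating in the $y_i$. It respects the Lie identities, so it defines $\Phi$. The map is onto, because $S=R+RY$ and reordering factors only introduces unmarked brackets.

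The PBW projections are linear combinations of permutations of tensor factors, so they preserve $(\mathcal W)$. Hence $(\mathcal W)\cap(T^b\otimes\Lambda^k)$ is spanned by sums $\sum t(e_i)\otimes(y_i\wedge\omega)$. Here $\sum e_i\otimes y_i\in\mathcal W$, and $t$ is a symmetrized product with one variable letter.

For $k=1$, $\Phi$ kills such a sum because $RY$ is a bimodule. For $k\ge2$, place the mark containing $y_i$ on the bracket adjacent to $e_i$. If $e_i$ lies in no bracket, place it on the outermost bracket of another factor. Then (ii) applies. ∎

### 6.3. Proof of Theorem 5

We may assume that $X$ and $Y$ are finite-dimensional. Put $\Lambda=\Lambda Y$. Let $\mathfrak a$ be the kernel of the map $D\to\Lambda$ that kills $X$, and put $M=\mathfrak a/\mathfrak a^2$. Since $\mathfrak a$ is free as a one-sided $D$-module,
$$\mathfrak a^m/\mathfrak a^{m+1}=T_m:=M^{\otimes_\Lambda m}.$$

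**Step 1: the bimodule $M$.** There is a standard exact sequence
$$0\to M\to\Lambda\otimes(X\oplus Y)\otimes\Lambda\to\Lambda\otimes\Lambda.$$
Compare it with the Koszul bimodule resolution of $\Lambda$. This shows that $M$ is generated by $X$ and the squares $y^2$, with defining relations $y\cdot y^2=y^2\cdot y$.

For $\mu\in M$ of degree $n$ in $Y$, put
$$u_y\mu=\tfrac12(y\mu+(-1)^n\mu y),\qquad v_y\mu=\tfrac12(y\mu-(-1)^n\mu y).$$
All these operators anticommute, and the relations read $v_y(y^2)=0$. Hence
$$M=\bigoplus_{i,j}\Lambda^i\otimes G_j,\qquad G=(\Lambda\otimes X)\oplus K_1,$$
where $K_1$ is formed from $Y$. The $u_y$ act on the first factor and the $v_y$ act on $G$.

The operator $\langle y,-\rangle$ equals $v_y$ in even degree and $u_y$ in odd degree. So the iterated brackets of the generators with $Y$ span
$$E=\bigoplus_{j-i\in\{0,1\}}\Lambda^i\otimes G_j.$$

Filter $M$ by $M_{\le k}=\Lambda^{\le k}E=E\Lambda^{\le k}$. Left multiplication by $y$ is $u_y+v_y$, so $M_{\le k}$ is the sum of the components with $-k\le j-i\le k+1$. Therefore
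$$\bar M=\operatorname{gr}M=\bigoplus_j\Lambda^{\ge j}\otimes G_j\ \oplus\ \bigoplus_i\Lambda^i\otimes G_{\ge i+1}.$$
Here $y$ acts by $u_y$ on the first sum and by $v_y$ on the second. So $\bar M$ is a direct sum of truncations of $\Lambda$ and $K_1$. Their Koszul presentations give
$$\bar M=(E\otimes\Lambda)/(\langle y,e\rangle\otimes y:\ e\in E,\ y\in Y). \tag{19}$$

**Step 2: tensor powers.** Filter $T_m$ by $T_{m,\le k}=\Lambda^{\le k}E^m$. We prove by induction that $\operatorname{gr}T_m$ is linear, and that
$$\bar M^{\otimes_\Lambda m}\to\operatorname{gr}T_m\quad\text{is bijective in degrees}\ \ge1. \tag{20}$$

The case $m=1$ is Step 1. For $m\ge2$, lift the linear resolution of $\operatorname{gr}T_{m-1}$ to a filtered free resolution $(\Lambda\otimes V_\bullet,\partial)$ of $T_{m-1}$. Here $V_i$ has filtration degree $i$, and $V_0=T_{m-1,\le0}$.

By Lemma 1(a), the complex $\bar M\otimes V_\bullet$ is exact at $V_1$ in degrees at least $2$. So, for $k\ge1$, a boundary in $M_{\le k}\otimes V_0$ has a preimage of filtration degree at most $k$. That is,
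$$T_{m,\le k}=(M_{\le k}\otimes V_0)/\partial(M_{\le k-1}\otimes V_1)\qquad(k\ge1). \tag{21}$$
Hence $\operatorname{gr}T_m$ is a quotient of $\bar M\otimes_\Lambda\operatorname{gr}T_{m-1}$ by a submodule concentrated in degree $0$. It is linear by Lemma 1(a) and (b). Tensoring a module concentrated in degree $0$ with $\bar M$ gives another such module, so (20) follows.

**Step 3: filtering the free system.** Let $\mathcal E\subset\mathcal S$ be the smallest subspace that contains $X$ and $Y\circ Y$ and is stable under $\langle Y,-\rangle$. Filter $\mathcal S$ decreasingly, taking as the $m$-th term the span of the expressions in $\mathcal E$ and $Y$ with at least $m$ entries from $\mathcal E$. This filtration is finite in each degree.

Let $\mathcal G=\bigoplus\mathcal G^m$ be the associated graded system. It suffices to prove that each induced map $\pi:\mathcal G^m\to T_m$ is injective. This is clear for $\mathcal G^0=F+Y$. Filter $\mathcal G^m$ increasingly by the number $k$ of entries from $Y$.

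By (S3), $\langle y,y^2\rangle=0$ in $\mathcal S$. In $\mathcal G$ we have $Y\circ Y=0$. So for symmetric $e\in\mathcal G$, axioms (S2) and (S1) give in turn
$$y\circ\langle y,e\rangle=0,\qquad\langle y,\langle y',\langle y,e\rangle\rangle\rangle=0. \tag{22}$$

By the second relation, an iterated bracket with $y_1,y_2,\dots$ is alternating in the odd-indexed entries, and also in the even-indexed entries. Together with $\langle y,y^2\rangle=0$, these are the defining relations of $E$. So $\mathcal G^1_{\le0}\cong E$. The first relation in (22), together with (19), then gives $\mathcal G^1_{\le1}\cong M_{\le1}$.

Lemma 6 now applies to $\operatorname{gr}\mathcal G$, and $\mathcal W$ is the relation space in (19). By (20), the map $\operatorname{gr}_k\mathcal G^m\to\operatorname{gr}_kT_m$ is injective for $k\ge1$.

It remains to prove injectivity on $\mathcal G^m_{\le1}$. We use induction on $m$, the case $m=1$ being done. By Lemma 6, this space is spanned by the elements $\mu c$, where $\mu\in M_{\le1}$ and $c\in E^{\otimes(m-1)}$ acts on the right.

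For $\mu=es$ with $e\in E$ and $s\in F+Y$, we have $\mu c=e(sc)$. By induction, $sc\in\mathcal G^{m-1}_{\le1}$ is determined by its image in $T_{m-1}$. So the map $\mu\otimes c\mapsto\mu c$ factors through $M_{\le1}\otimes V_0$ and kills $\partial(E\otimes V_1)$. By (21), it defines a surjection $T_{m,\le1}\to\mathcal G^m_{\le1}$ whose composite with $\pi$ is the identity. Hence $\pi$ is injective. ∎

### 6.4. Completion of the proof

**Part 1.** Suppose first that $\sqrt{-1}\in F$. Write the system of the given algebra as a quotient of a free system. By Theorem 5, applying (14) to that free system gives a subalgebra of $H_2(D,*)$, which maps onto the given algebra.

For general $F$, let $\tilde J$ be generated by $H_2(F)$ and sufficiently many generic hermitian matrices over a free algebra with involution. By the first case, every relation among these generators holds in every $H_2$-algebra over $F(\sqrt{-1})$. It therefore holds in every $H_2$-algebra over $F$. So $\tilde J$ maps onto the given algebra.

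**Part 2.** Connected idempotents become strongly connected in a suitable isotope [Mc, II.10]. The algebra is therefore an isotope of an $H_2$-algebra $\tilde J/I$. Such an isotope is a quotient of a homotope of $\tilde J$, and homotopes of special algebras are special.

**Part 3.** We adapt Cohn's construction of exceptional quotients [C]. Let $D$ be $F\langle x_1,x_2,y\rangle$ modulo all words with a repeated letter, with $x_i^*=x_i$ and $y^*=-y$. Then $\dim H_2(D,*)=34$. Put $w=[x_1,x_2]$. By (14),
$$I=F\kappa\otimes w\ +\ H_2(F)\otimes(w\circ y)$$
is an ideal of dimension $4$.

Suppose that $H_2(D,*)/I$ embeds in an associative algebra. We may assume that the embedding is unital. Choose $u,v\in H_2(F)$ with $u^2=v^2=1$ and $u\circ v=0$, and let $\xi_i$ be the image of $1\otimes x_i$. The Jordan relations $u\xi_iu=\xi_i=v\xi_iv$ show that $\xi_i$ commutes with $u$ and $v$. Since $\kappa\otimes w\in I$,
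$$0=(\xi_1\circ u)\circ(\xi_2\circ v)=\tfrac12[\xi_1,\xi_2]\,uv.$$
So $\xi_1$ and $\xi_2$ commute, and $(\xi_1,t,\xi_2)=0$ for all $t$. However,
$$(1\otimes x_1,\ \kappa\otimes y,\ 1\otimes x_2)=\tfrac14\kappa\otimes[y,w]\notin I.$$
Thus the $30$-dimensional quotient is not special. ∎

In particular, this algebra is neither a hermitian matrix algebra nor the algebra of a bilinear form, since both of those are special. The existence of such an $H_2$-algebra was also left open in [LLS].
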